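# Finite Internal Languages of Elementary $(\infty,1)$-toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every recursively presented model of Homotopy Type Theory is Morita equivalent to one presented by finitely many universe-polymorphic constants and judgmental equations. Thus an elementary $(\infty,1)$-topos has a finite internal language as soon as it has a computable one. A computable sequence of axioms or higher coherences involving finitely many universes and symbols can even be replaced by one constant of a contractible type and one judgmental equation in a contractible type.

## 1. Introduction

The internal language conjectures [KL18] identify homotopy theories of dependent type theories with homotopy theories of structured $(\infty,1)$-categories. The finitely complete case is due to Kapulkin and Szumiło [KS17] and to Nguyen and Uemura [NU22]. Cherradi [Che25] treated the locally cartesian closed case. Maruyama [Mar26] and Petrowitsch [Pet26] recently proved versions for Homotopy Type Theory (HoTT) and elementary $(\infty,1)$-toposes.

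These theorems supply a language, but not one that can necessarily be written down. Already the evident theory of a coherently associative multiplication has infinitely many constants, one for each associahedron, and their types follow no fixed syntactic pattern. This raises the question of which $(\infty,1)$-categories have a *finite* internal language. Our main theorem (Theorem 8.3) says that, in the presence of univalent universes, computability is the only obstruction.

**Theorem.** *A model of HoTT is Morita equivalent to one presented by finitely many universe-polymorphic constants and judgmental equations if and only if it is Morita equivalent to a recursively presented one.*

A Morita equivalence induces an equivalence of the associated $(\infty,1)$-categories. So the finite theory has, up to homotopy, no new types, terms or identifications.

For axioms and coherences there is a sharper statement that needs no polymorphism (Theorem 7.1 and Lemma 2.5).

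**Theorem.** *Let $B$ be an extension of HoTT by constants. Let $T$ extend $B$ by a computable sequence of propositions or paths between paths, written using finitely many universe levels and finitely many constants of $B$. Then there is a Morita equivalence*
$$T\longrightarrow B[c:C][t\equiv t'],$$
*where both $C$ and the type of $t$ and $t'$ are provably contractible.*

If the equation were read as a path, the extension on the right would be trivial. Its judgmental form therefore carries the whole content of $T$. It follows that conservativity of such an equation is $\Pi^0_2$-complete (Corollary 8.5).

The classical antecedents are the finite axiomatizability theorems of Kleene [Kle52] and Craig and Vaught [CV58], and Higman's embedding theorem [Hig61]. They produce a conservative extension or an embedding, because the auxiliary structure that performs the computation remains visible. We obtain an equivalence by performing the computation inside contractible types. Higher homotopy is essential to this. Under uniqueness of identity proofs and function extensionality, making provable equations judgmental is conservative [Hof95]. Bocquet [Boc20] notes that this fails in general and gives criteria for it to hold. Our result measures how far it can fail.

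Other approaches to infinite coherence add a second equality [ACKS17], rewrite rules for opetopes [FAS21], or a parametricity axiom [Abe26]. They aim at an internal *type* of all coherent structures, which we do not construct. Our aim is to axiomatize a given theory without changing it.

The construction has two parts. First, judgmental equations in a contractible type of truth values execute a logic program, which recognizes the loops to be contracted. Second, one further equation identifies two points that are already joined by a path representing such a loop. When the program accepts the loop, the two points coincide for a second reason, and the loop becomes null-homotopic.

The main work is to show that nothing else is created. We do this by homotopical gluing. The argument builds on Shulman's gluing construction and universes [Shu15, Shu19], on relative induction [BKS21, Boc23], and on the gluing of homotopy representable presheaves in [KS17, §7].

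Three qualifications should be kept in mind. We use non-cumulative universes and assume arbitrarily large inaccessible cardinals in the metatheory. In the first theorem, some level variables serve only to index constants. Finally, we do not claim that the finite theories have decidable type checking.

### Outline

Section 2 fixes the type theory. In Section 3 we embed a fibration category in a right proper model category, and in Section 4 we glue along such embeddings. Section 5 derives a criterion for Morita equivalence. Section 6 represents syntax inside the universes, and Section 7 uses this to axiomatize towers of coherences. In Section 8 we deduce the main theorem and its consequences.

## 2. Models and presentations

We begin with the type theory and the notions of presentation and equivalence.

**Definition 2.1.** A *model* is a contextual category with families, with a separate presheaf of types $\mathrm{Ty}_i$ for each level $i\in\mathbb N$, and with the following structure, stable under substitution.

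1. There is a unit type $1_i$ at each level. There are $\Sigma$- and $\Pi$-types at the maximum of the levels of their constituents. All satisfy $\beta$ and $\eta$.
2. There are identity types $a=_Ab$ at the level of $A$, with elimination into every level and the usual computation rule.
3. There are closed types $U_i$ of level $i+1$ and natural bijections $\mathrm{Tm}(\Gamma,U_i)\cong\mathrm{Ty}_i(\Gamma)$, which we suppress.

*Morphisms* preserve this structure strictly.

We write $\equiv$ for judgmental equality, and subscripts $1,2$ for the projections of a pair. One can freely adjoin to a model $M$ a closed constant or an equation between terms, giving $M[c:A]$ or $M[t\equiv t']$.

Let $\mathbb H$ be the initial model extended by constants for function extensionality, univalence, and an empty type $0$ with its eliminators. A *model of HoTT* is a model under $\mathbb H$.

Apart from contextuality, models are the algebras of a generalized algebraic theory. Hence each context, substitution, type or term of a presented model is the value of an *expression*: a finite tree of operations and constants with all arguments explicit. For a computable presentation, well-formedness and equality of expressions are semidecidable.

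**Definition 2.2.** A model of HoTT is

1. *cellular* if it is obtained from $\mathbb H$ by successively adjoining countably many constants;
2. *recursively presented* if it is obtained from $\mathbb H$ by adjoining a computable sequence of constants and equations;
3. *finitely presented* if it is obtained from $\mathbb H$ by adjoining finitely many schemas of constants, followed by finitely many schemas of equations.

A *schema* is a universe-polymorphic declaration. Its levels are built from level variables, zero, successor and maximum, and it stands for all its instances.

The usual inductive and higher inductive types, with their judgmental computation rules, can be included in a recursive presentation.

The contexts of a model of HoTT $M$ form a tribe, hence a fibration category [KS17]. Its $(\infty,1)$-localization $LM$ is locally cartesian closed, with dependent products given by $\Pi$-types [Kap17]. The universes become univalent families in $LM$ and make it an elementary $(\infty,1)$-topos in the sense of [AP25].

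**Definition 2.3** (cf. [KL18, Isa18]). A morphism $f\colon M\to N$ of models of HoTT is a *Morita equivalence* if, for each closed type $A$ of $M$, every closed term of $fA$ is propositionally equal to $fa$ for some closed $a:A$. Two models are *Morita equivalent* if a zig-zag of such morphisms connects them.

Applying the definition to universes, function types and identity types shows that $f$ induces an equivalence of homotopy categories. Hence $Lf$ is an equivalence, by Cisinski's theorem recalled in [KS17, §2].

**Lemma 2.4.**

1. *Morita equivalences are closed under composition and sequential colimits.*
2. *Let $f\colon M\to N$ be a Morita equivalence and $e\colon A'\to fA$ an equivalence of closed types. Then $c\mapsto e(c')$ extends $f$ to a Morita equivalence $M[c:A]\to N[c':A']$. In particular, adjoining a constant of a contractible type is a Morita equivalence.*

*Proof.* Part (1) is immediate. A closed type of $M[c:A]$ is a family $K$ over $A$. A closed term of its image is a closed term of $\prod_{x:A'}fK(ex)$ in $N$. Precomposition with $e$ is an equivalence from $f(\prod_AK)$ to this type, which proves (2). ∎

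A *coherence type* is a closed type $p=q$, where $p,q:a=_Ab$. A *coherence* is a constant of such a type.

**Lemma 2.5.** *Every closed proposition is equivalent to a coherence type. So is every closed type $\prod_{x}p(x)=q(x)$ in which $p(x)$ and $q(x)$ are parallel paths.*

*Proof.* The second claim follows from function extensionality. For a proposition $\varphi:U_i$, consider the set
$$Z=\sum_{P,P':\mathrm{Prop}_i}(\varphi\to P=P')$$
with the involution exchanging $P$ and $P'$. If $\varphi$ holds, the involution is the identity. The converse follows by evaluating at $(\varphi,1)$. Thus $\varphi$ is equivalent to the proposition $\mathrm{refl}=\ell$, where $\ell:Z=Z$ corresponds to the involution under univalence. ∎

## 3. Presheaves over a fibration category

In this section we construct a model category in which the ordinary Yoneda embedding of a fibration category is homotopically well behaved.

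Let $\mathcal J$ be a small fibration category. We use the following results of Cisinski [Cis19, §7.5 and Cor. 7.6.13]. The localization $L\mathcal J$ has finite limits, and exact functors induce left exact ones. For each object $j$, the canonical functor $L(\mathcal J/j)\to L\mathcal J/j$ is an equivalence.

Let $\mathcal P$ be the $(\infty,1)$-category of presheaves of spaces on $\mathcal J$, with Yoneda embedding $h$. Let $\mathcal X\subseteq\mathcal P$ consist of the presheaves inverting weak equivalences, and let $\Lambda$ be the reflection onto $\mathcal X$. Thus $\mathcal X$ is the $(\infty,1)$-topos of presheaves on $L\mathcal J$.

Let $\mathcal E$ be the category of simplicial presheaves on $\mathcal J$, with the left Bousfield localization of the injective model structure at the maps $h(w)$, for $w$ a weak equivalence. This is a simplicial model category presenting $\mathcal X$, and its cofibrations are the monomorphisms.

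Call a map $Z\to B$ in $\mathcal P$ *locally constant* if
$$Z(j)\to Z(j')\times_{B(j')}B(j)$$
is an equivalence for every weak equivalence $j'\to j$. Such maps form a full subcategory $\mathrm{Loc}(B)\subseteq\mathcal P/B$.

**Lemma 3.1.** *Pullback along $B\to\Lambda B$ is an equivalence $\mathcal X/\Lambda B\to\mathrm{Loc}(B)$, with inverse $\Lambda$.*

*Proof.* If $B=hj$, the two sides are the presheaves on $L\mathcal J/j$ and on $L(\mathcal J/j)$, so Cisinski's result applies. In general, write $B$ as the colimit of the representables over it. Both sides are then the corresponding limits, by descent and because local constancy is a fiberwise condition. The inverse of an equivalence is its left adjoint, here $\Lambda$. ∎

Following Rezk [Rez98], call a map $p\colon A\to B$ in $\mathcal E$ *sharp* if $p^*\colon\mathcal E/B\to\mathcal E/A$ preserves weak equivalences.

**Proposition 3.2.**

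1. *The fibrations of $\mathcal E$ are the locally constant injective fibrations.*
2. *The model category $\mathcal E$ is right proper.*
3. *The functor $h$ takes fibrations to sharp maps.*

*Proof.* A fibration is homotopy right orthogonal to each $h(w)$, so it is locally constant. Conversely, by Lemma 3.1, a locally constant injective fibration is a homotopy pullback of a map in $\mathcal X$. It is therefore homotopy right orthogonal to all $\Lambda$-equivalences. This proves (1).

Let $Z\to B$ be a fibration and $B'\to B$ a weak equivalence. Their pullback represents $B'\times_{\Lambda B}\Lambda Z$ in $\mathcal P$. Its reflection is $\Lambda Z$ by Lemma 3.1, which proves (2).

Let $p\colon j'\to j$ be a fibration in $\mathcal J$. The map $hp$ is a levelwise Kan fibration of discrete presheaves, so strict pullback along it computes pullback in $\mathcal P$. The right adjoint of this pullback is precomposition with $p^*\colon\mathcal J/j\to\mathcal J/j'$. It preserves locally constant objects, since $p^*$ preserves weak equivalences. By Lemma 3.1, the $\Lambda$-equivalences over a base are exactly the maps inverted by mapping into its locally constant objects. Hence $(hp)^*$ preserves them. ∎

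By right properness, fibrations are sharp and pullbacks along sharp maps are homotopy pullbacks. Sharp maps are closed under composition and pullback. A weak equivalence between sharp objects over $B$ survives any base change. If $p$ is sharp, then $p^*$ is left Quillen. So $p_*$ preserves fibrations and, on fibrations, computes the dependent product in $\mathcal X$.

**Lemma 3.3.** *Every subobject of $B$ in $\mathcal X$ is represented by a monic fibration $B'\subseteq B$. A map to $B$ factors strictly through $B'$ if and only if it does so in $\mathcal X$.*

*Proof.* Pull the subobject back along $B\to\Lambda B$. The result is levelwise a union of components of $B$. Its inclusion is a locally constant injective fibration with the stated property. ∎

A map of $\mathcal E$ is *$\kappa$-small* if its fiber over each simplex, at each object of $\mathcal J$, has cardinality less than $\kappa$.

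**Lemma 3.4.** *For every sufficiently large inaccessible $\kappa$, there is a $\kappa$-small fibration $\widetilde V\to V$ with fibrant base, of which every $\kappa$-small fibration is a strict pullback. In $\mathcal X$, the object $V$ classifies the maps with $\kappa$-small homotopy fibers.*

*Proof.* For the injective model structure, Shulman constructs a fibrant univalent universe with the first property [Shu19, §§5, 6, 8]. Its value at $j$ is the space of $\kappa$-small objects of $\mathcal P/hj$.

Let $V$ be the union of the components over which the universal fibration is locally constant. It is injectively fibrant, and it has the strict classifying property by Proposition 3.2. The space $V(j)$ consists of the small objects of $\mathrm{Loc}(hj)$. Both functors of Lemma 3.1 preserve smallness, so $V(j)$ is the space of small objects of $\mathcal X/\Lambda hj$. Hence $V$ lies in $\mathcal X$ and is the asserted classifier. ∎

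Fix such universes $V_i$ for inaccessibles $\kappa_0<\kappa_1<\cdots$, with $\mathcal J$ of size less than $\kappa_0$ and $V_i$ of size less than $\kappa_{i+1}$.

## 4. Gluing

We adapt the construction of [Shu15] to functors whose values need not be fibrant.

**Definition 4.1.** A functor $H\colon M\to\mathcal E$ on the contexts of a model is a *gluing functor* if

1. it preserves the terminal object and pullbacks of projections;
2. it takes projections of types of level $i$ to $\kappa_i$-small sharp maps;
3. it takes the reflexivity maps $\Gamma.A\to\Gamma.A.A.\mathrm{Id}$ to weak equivalences.

An object $\mathbf\Gamma$ of the comma category $\mathcal E\downarrow H$ is a context $\Gamma$ with a map $|\mathbf\Gamma|\to H\Gamma$. For a type $A$ over $\Gamma$, put
$$|\mathbf\Gamma|.A=|\mathbf\Gamma|\times_{H\Gamma}H(\Gamma.A).$$
A *type* $\mathbf A$ of level $i$ over $\mathbf\Gamma$ is a type $A$ of level $i$ with a map $|\mathbf\Gamma|.A\to V_i$. Pulling back $\widetilde V_i$ gives its *structure fibration* $|\mathbf\Gamma.\mathbf A|\to|\mathbf\Gamma|.A$, which defines context extension. Terms are sections, and substitution is precomposition.

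**Proposition 4.2.** *The iterated extensions of the terminal object form a model $\mathrm{Gl}(H)$, and the forgetful map $\mathrm{Gl}(H)\to M$ is a morphism. Each $|\mathbf\Gamma|\to H\Gamma$ is a fibration, and $|-|$ is a gluing functor on $\mathrm{Gl}(H)$.*

*Proof.* Push the constant family $V_i$ forward along $H(U_i.\mathrm{El})\to HU_i$, where $\mathrm{El}$ is the generic type. This gives a $\kappa_{i+1}$-small fibration $\mathcal V_i\to HU_i$. The pair $(U_i,\mathcal V_i)$ represents types of level $i$, and a choice of classifying map makes it a closed type of level $i+1$.

The structure fibration of a unit type is an identity. That of a $\Sigma$-type is a composite of structure fibrations and their pullbacks. Write $\mathbf A(a)$ for the fiber of a structure fibration. The structure fibration of a $\Pi$-type has fiber
$$\prod_{a\in HA}\ \prod_{a'\in\mathbf A(a)}\mathbf B(a,a',g\,a)\tag{4.1}$$
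over $g$. This is the pushforward of a fibration along a sharp map, so it is a fibration of the required size. It has the universal property of a dependent product in the comma category.

The premises of every rule are therefore represented by a generic object. As in Voevodsky's construction [KL21, §1.4], it suffices to interpret each rule in its generic instance, over its interpretation in $M$. For $1$, $\Sigma$ and $\Pi$, choose classifying maps of the fibrations just described.

For identity types, consider the monomorphism
$$|\mathbf\Gamma.\mathbf A|\times_{|\mathbf\Gamma|.A}|\mathbf\Gamma.\mathbf A|\longrightarrow|\mathbf\Gamma.\mathbf A.\mathbf A|.\mathrm{Id}.$$
It arises from $H(\mathrm{refl})$, a weak equivalence between sharp objects over $H\Gamma$, by base change followed by pullback along a fibration. So it is an acyclic cofibration. Over its domain lies the simplicial path object of the structure fibration of $\mathbf A$. Since $V_i$ is fibrant, the classifying map of this path object extends to the codomain. The extension defines the identity type.

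Constant paths define reflexivity, which is a weak equivalence by right properness. It is a split monomorphism between sharp objects over $|\mathbf\Gamma|$, so all its substitution instances are acyclic cofibrations. Lifting against the structure fibration of the generic motive gives an eliminator over that of $M$, with its computation rule.

The last two assertions follow from the construction. ∎

**Lemma 4.3.** *A gluing functor takes the projection of a contractible type to a weak equivalence. The structure fibration of a contractible type $\mathbf A$ of $\mathrm{Gl}(H)$ is acyclic. Consequently, for a term $t$ of $A$, any lift of $t$ given on a subobject of $|\mathbf\Gamma|$ extends to a term of $\mathbf A$ over $t$.*

*Proof.* By Definition 4.1(3), a gluing functor identifies fiberwise homotopic maps in the homotopy category. This proves the first claim. Apply it to $H$ and to $|-|$. Then both $|\mathbf\Gamma|.A$ and $|\mathbf\Gamma.\mathbf A|$ map to $|\mathbf\Gamma|$ by weak equivalences, so the structure fibration is acyclic. It therefore lifts against monomorphisms. ∎

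## 5. A criterion for Morita equivalence

Throughout this section, $f\colon T\to F$ is a morphism of countable models of HoTT, with $T$ cellular. Our goal is the following theorem.

**Theorem 5.1.** *There are a gluing functor $G\colon F\to\mathcal E$, a model $E$ over $F$, and a morphism $s\colon T\to E$ over $f$ with the following properties.*

1. *The model $E$ consists of some of the types of $\mathrm{Gl}(G)$, with all their terms. It has the same unit, $\Sigma$-, $\Pi$- and identity types as $\mathrm{Gl}(G)$, but its own universes.*
2. *Let $A$ be a closed type of $T$. If a closed term $b:fA$ lifts to a term of $sA$, then $b$ is propositionally equal to $fa$ for some $a:A$.*
3. *Let $O$ be a closed contractible type of $F$ of level $0$, and let $I$ be a $\kappa_0$-small injective object of $\mathcal E$. Then $GO\times I\to GO$ is the structure fibration of a type of $E$ over $O$. Every proof that $O$ is contractible lifts to this type.*

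*In particular, if $E\to F$ has a section $s'$ with $s'f=s$, then $f$ is a Morita equivalence.*

Let $\mathcal J$ be the comma category whose objects are triples $(\Gamma,\Theta,\Theta\to f\Gamma)$, with $\Gamma$ in $T$ and $\Theta$ in $F$. It is a fibration category with componentwise fibrations and weak equivalences. To factor a morphism, first factor its $T$-component, and then factor the induced map to the pullback in $F$. Form $\mathcal E$ and $\mathcal X$ from $\mathcal J$, and put
$$Y\Gamma=h(\Gamma,f\Gamma),\qquad G\Theta=h(1,\Theta).$$
These are gluing functors by Proposition 3.2, and there is a natural map $\varepsilon\colon Y\to Gf$.

The two embeddings into $\mathcal J$ used here are right adjoint to the two projections. All four functors are exact, so the adjunctions pass to localizations. Hence, at an object $j=(\Gamma_0,\Theta_0)$, we have in $\mathcal X$
$$Y\Gamma(j)\simeq\mathrm{Map}_{LT}(\Gamma_0,\Gamma),\qquad G\Theta(j)\simeq\mathrm{Map}_{LF}(\Theta_0,\Theta).\tag{5.1}$$

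**Lemma 5.2.**

1. *The functors $LT\to\mathcal X$ and $LF\to\mathcal X$ induced by $Y$ and $G$ preserve finite limits and dependent products. In particular, they preserve univalent families.*
2. *For types $A$ over $\Gamma$ and $K$ over $\Gamma.A$ in $T$, restriction along $\varepsilon$ is an equivalence over $Y\Gamma$:*
$$\prod_{x:GfA}GfK(x)\longrightarrow\prod_{x:YA}GfK(\varepsilon x).$$

*Proof.* Finite limits are preserved by (5.1). Fix a point of $Y\Gamma$ at $j=(\Gamma_0,\Theta_0)$. The projections from $L\mathcal J$ are left exact. So the pullbacks of $YA$ and $GfA$ to $j$ are represented by objects with components
$$\bigl(\Gamma_0\times_\Gamma\Gamma.A,\ \Theta_0\times_{f\Gamma}f(\Gamma.A)\bigr)\quad\text{and}\quad\bigl(\Gamma_0,\ \Theta_0\times_{f\Gamma}f(\Gamma.A)\bigr).$$
By (5.1), sections of $GfK$ depend only on the second components, which agree. This proves (2).

Sections of $YK$ over the first object are sections of $K$ over $\Gamma_0\times_\Gamma\Gamma.A$, that is, points of $Y(\prod_AK)$ at $j$. The same calculation with second components applies to $G$ and arbitrary types of $F$. This proves (1). ∎

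To compare $T$ with $\mathrm{Gl}(G)$, we glue a second time. On the model $T\times_F\mathrm{Gl}(G)$, define
$$H(\Gamma,\mathbf\Gamma)=Y\Gamma\times_{Gf\Gamma}|\mathbf\Gamma|.$$
This functor preserves the required limits. It takes a projection to a pullback of a structure fibration followed by a pullback of a map $Y(\Gamma.A)\to Y\Gamma$. The defining pullback is a homotopy pullback, so $H$ takes reflexivity maps to weak equivalences. Thus $H$ is a gluing functor.

A context of $\mathrm{Gl}(H)$ determines a span
$$Y\Gamma\longleftarrow R\longrightarrow X$$
over $Gf\Gamma$, where $X=|\mathbf\Gamma|$ and the left leg is a fibration. Call the context *balanced* if both legs are weak equivalences. Call a type over a balanced context *balanced* if the extended context is.

**Lemma 5.3.** *Over balanced contexts, balanced types are closed under substitution and under unit, $\Sigma$-, identity and $\Pi$-types.*

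*Proof.* Substitution is computed by homotopy pullbacks in each component. Unit and $\Sigma$-types give contexts isomorphic to balanced ones. For identity types, reflexivity is a weak equivalence in each component.

Consider $\Pi=\prod_AK$, with $A$ and $K$ balanced. Work in $\mathcal X$ over the base, identifying its three components. Write $YA\leftarrow R_A\to X_A$ for the span of $A$, and likewise for the other types. Since $YA\simeq R_A\simeq X_A$ over $GfA$, Lemma 5.2 shows that evaluation gives equivalences
$$Y\Pi\simeq\prod_{R_A}YK,\qquad Gf\Pi\simeq\prod_{R_A}GfK.$$
Formula (4.1) for the two gluings reads
$$X_\Pi\simeq Gf\Pi\times_{\prod_{X_A}GfK}\prod_{X_A}X_K,\qquad R_\Pi\simeq H\Pi\times_{\prod_{R_A}HK}\prod_{R_A}R_K.$$
The first formula gives $X_\Pi\simeq\prod_{R_A}X_K$. Hence $H\Pi\simeq\prod_{R_A}HK$, and the second gives $R_\Pi\simeq\prod_{R_A}R_K$. All these equivalences are induced by evaluation. So the span of $\Pi$ is obtained by applying $\prod_{R_A}$ to the span of $K$, and it is balanced. ∎

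The universe of level $i$ in $\mathrm{Gl}(H)$ is a span $YU_i\leftarrow\mathcal W_i\to\mathcal V_i$. Using Lemma 3.3, let $\mathcal W_i'\subseteq\mathcal W_i$ be the largest subobject in $\mathcal X$ over which both legs of the generic type are equivalences.

**Lemma 5.4.** *In $\mathcal X$, the map $\mathcal W'_i\to YU_i$ is an equivalence and $\mathcal W_i'\to\mathcal V_i$ is a monomorphism.*

*Proof.* We argue internally in $\mathcal X$. For $a:YU_i$, write $\varepsilon_a\colon Y_a\to G_a$ for the map of fibers of the generic types.

By Lemma 3.4, the fiber of $\mathcal W'_i$ over $a$ classifies small spans of equivalences $Y_a\leftarrow R\to X$ over $G_a$. The space of all such spans is contractible. The identity span is small, since representables of $L\mathcal J$ are $\kappa_0$-small. This proves the first claim.

The second map is now identified with $a\mapsto\varepsilon_a$. By univalence of $GU_i$ and $V_i$, a path between the images of $a$ and $b$ consists of equivalences $\phi\colon Y_a\simeq Y_b$ and $\psi\colon G_a\simeq G_b$, with a homotopy $\psi\varepsilon_a=\varepsilon_b\phi$.

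For fixed $\phi$, Lemma 5.2(2) says that the space of maps $\psi$ with such a homotopy is contractible. This $\psi$ is an equivalence: apply the same statement to $\phi^{-1}$ and use uniqueness. So the path space is $Y_a\simeq Y_b$, which is $a=b$ by univalence of $YU_i$. ∎

*Proof of Theorem 5.1.* Let $\mathcal V'_i\subseteq\mathcal V_i$ be the monic fibration representing the image of $\mathcal W'_i$. By Lemma 5.4, the span $YU_i\leftarrow\mathcal W'_i\to\mathcal V'_i$ is balanced. Choosing classifying maps makes it a closed type of level $i+1$.

A type over a balanced context is balanced exactly when its classifying map $R\to\mathcal W_i$ lands in $\mathcal W'_i$. In that case $X\to\mathcal V_i$ lands in $\mathcal V'_i$, by Lemma 3.3 and $R\simeq X$. Together with Lemma 5.3, this shows that balanced types form a model $\mathrm{Bal}$ over $T$, with these spans as universes.

Let $E$ consist of the types of $\mathrm{Gl}(G)$ whose classifying maps land in the $\mathcal V'_i$. It contains the projections of balanced types, including the universes $(U_i,\mathcal V'_i)$. Closure under a type former can be tested in its generic instance over these universes. That instance is the projection of the generic instance in $\mathrm{Bal}$, so it lies in $E$. Thus $E$ satisfies (1), and projection is a morphism $\mathrm{Bal}\to E$.

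For a closed balanced type, $R\to YA$ is an acyclic fibration, so every closed term of $A$ lifts. Since $T$ is obtained from the initial model by adjoining constants, induction gives a section $T\to\mathrm{Bal}$. Let $s$ be its composite with $\mathrm{Bal}\to E$.

For (2), we have $|sA|\simeq YA$ over $GfA$ in $\mathcal X$. So a liftable $b$ is homotopic to the image of a global point of $YA$. By (5.1), homotopy classes of global points of $YA$ and $GfA$ are closed terms up to propositional equality, and $\varepsilon$ acts on them by $f$.

For (3), the projection $GO\times I\to GO$ is an acyclic fibration, and so defines a type $\mathbf O$ of $\mathrm{Gl}(G)$. The subobject of $\mathcal V_0$ on which the structure map is an equivalence is equivalent to $GU_0$. Since $O=1_0$ in $F$ by univalence, the classifying point of $\mathbf O$ is homotopic to that of the unit type. It therefore lies in $\mathcal V'_0$.

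Finally, the structure fibrations of $\mathbf O$ and of its identity type are maps between weakly contractible objects. They are thus acyclic, so a center and a contraction of $O$ both lift. ∎

## 6. Quotation

We next show that finitely many polymorphic functions generate all of syntax. This is the standard model of [AK16], formed inside a given model.

The following closed types are called *sorts*:
$$\mathsf{Con}_k=U_k,\qquad \mathsf{Sub}_{k,l}=\sum_{\Delta:U_k}\sum_{\Gamma:U_l}(\Delta\to\Gamma),$$
$$\mathsf{Ty}_{k,i}=\sum_{\Gamma:U_k}(\Gamma\to U_i),\qquad \mathsf{Tm}_{k,i}=\sum_{(\Gamma,A):\mathsf{Ty}_{k,i}}\ \prod_{\gamma:\Gamma}A\gamma.$$
We regard each as a sum $\sum_{\delta}S(\delta)$ of a boundary $\delta$ and a last component. The boundary of $\mathsf{Con}_k$ is trivial.

The *quotation* $\ulcorner\Gamma\urcorner$ of a context is its iterated $\Sigma$-type, starting from $1_0$. By $\eta$, the context $\Gamma$ is canonically isomorphic to the context with one variable of type $\ulcorner\Gamma\urcorner$. Abstracting over this variable turns each substitution, type or term $v$ into a closed element $\ulcorner v\urcorner$ of a sort. Morphisms of models preserve quotation.

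For a type $A$ and a term $a:A$, possibly containing variables, put
$$[A]=(1_0,\lambda\_.A),\qquad[a]=([A],\lambda\_.a).$$
For closed $A$ and $a$, these are their quotations.

**Definition 6.1.** A *rule* is a closed type $R$ with functions $p_l\colon R\to Q_l$ for $1\le l\le m$ and $q\colon R\to Q$, all valued in sorts, of the following form up to judgmental isomorphism. The type $R$ is an iterated sum of variables $x_1,\dots,x_m$, and
$$x_l:S_l(\delta_l),\qquad p_l(x_1,\dots,x_m)\equiv(\delta_l,x_l),$$
where the boundary $\delta_l$ depends only on $x_1,\dots,x_{l-1}$.

**Lemma 6.2.** *For each operation or constant, and each choice of levels, there is a rule with the following property. Whenever the operation takes $v_1,\dots,v_m$ to $v$, there is a closed $\rho:R$ with $p_l\rho\equiv\ulcorner v_l\urcorner$ and $q\rho\equiv\ulcorner v\urcorner$. If the constants form finitely many schemas, so do these rules.*

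*Proof.* Take $R$ to be the telescope of arguments of the operation. Read contexts as elements of universes, context extension as $\Sigma$, and substitutions, types and terms as functions. Let $q$ perform the operation pointwise.

For example, $\Pi$-formation has variables $\Gamma:U_k$, $A:\Gamma\to U_i$ and $K:\sum_\Gamma A\to U_l$. Its premises are $\Gamma$, $(\Gamma,A)$ and $(\sum_\Gamma A,K)$. Its conclusion is $(\Gamma,\lambda\gamma.\prod_{a:A\gamma}K(\gamma,a))$. A constant $c$ has no premises and has conclusion $[c]$.

The required equations follow from $\beta$, $\eta$, and stability of the operations under substitution. ∎

**Lemma 6.3.** *Consider any rule.*

1. *A gluing functor takes $p_1,\dots,p_m$ to a jointly monic family.*
2. *The homotopy fibers of $(p_1,\dots,p_m)$ are equivalent to iterated sums of identity types.*

*Proof.* The context $(x_1,\dots,x_l)$ is the pullback of the boundary projection of $Q_l$ along $\delta_l$. This gives (1) by induction on $l$. For (2), successively use the equivalence
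$$\sum_{x_l}\bigl((\delta_l,x_l)=(\delta,x)\bigr)\simeq(\delta_l=\delta).\qquad∎$$

## 7. Finite axiomatization of coherences

Let $B$ be a cellular model. Let $T$ be obtained from $B$ by adjoining a computable sequence of coherences, whose types may involve the earlier ones. Call the sequence *bounded* if the expressions for these types contain only finitely many levels and finitely many constants of $B$.

**Theorem 7.1.**

1. *If the sequence is bounded, there is a Morita equivalence $T\to B[c:C][t\equiv t']$ under $B$. Here $C$ is contractible in $B$, and the type of $t,t'$ is contractible in $B[c:C]$.*
2. *If $B$ is given by finitely many schemas of constants, there is a Morita equivalence under $B$ from $T$ to a finitely presented model.*

We prove both parts together, starting by normalizing the presentation of $T$. Write $\mathrm{Sing}(a)=\sum_y(a=y)$. For $p,q:a=b$ and $\ell=q\cdot p^{-1}$, contraction of singletons gives
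$$(p=q)\ \simeq\ (\mathrm{refl}=\ell)\ \simeq\sum_{u:\mathrm{Sing}(a)}(u_2=\ell\cdot u_2).$$
By Lemma 2.4, we may therefore assume that the $n$th stage of $T$ adjoins two constants
$$u_n:\mathrm{Sing}(a_n),\qquad w_n:(u_n)_2=\ell_n\cdot(u_n)_2.$$
Here $x_n=(A_n,a_n,\ell_n)$ is a closed element, at the preceding stage, of
$$P_k=\sum_{A:U_k}\sum_{a:A}(a=a)$$
for some level $k=k_n$. The replacement preserves computability and boundedness.

Regard $P_k$ as a further sort. Add the rule with $R=P_k$, premises $[A],[a],[\ell]$, and conclusion the identity. In case (1), keep only the finitely many sorts and rules of bounded level needed for the $x_n$, $u_n$ and $w_n$. In case (2), keep all sorts and the rules for all operations and constants of $B$. The constants $u_n,w_n$ are given no rules of their own.

We encode numerals $\bar n$ and tuples $\langle\cdots\rangle$ as binary trees built from $\mathsf{nil}$ and $\mathsf{pair}$. Each rule $r$ has a name $\bar r$, a tree recording its schema and levels. Reserve two other names $\mathsf u,\mathsf w$. The *code* of an expression is obtained by replacing each node with $\langle\bar r,z_1,\dots,z_m\rangle$, and the leaves $u_n,w_n$ with $\langle\mathsf u,\bar n\rangle,\langle\mathsf w,\bar n\rangle$. Let $\zeta_n$ be the resulting code of $x_n$.

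Every recursively enumerable relation on trees is the value of a predicate in the least model of a finite set of Horn clauses, which can be found effectively [Smu61, Tär77]. Choose such a program for
$$\mathsf{Acc}=\{(\bar n,\zeta_n)\mid n\in\mathbb N\}.$$
Include the two clauses defining a predicate $\mathsf{Tree}$, and guard each variable $z$ of the program by a premise $\mathsf{Tree}(z)$.

Define $F$ by adjoining the following constants to $B$:

- types $O,D:U_0$, with proofs that they are contractible;
- $\top:O$, $\ {\Rightarrow}:O\to O\to O$, $\ \mathsf{nil}:D$ and $\mathsf{pair}:D\to D\to D$;
- a function $D^m\to O$ for each $m$-ary predicate of the program;
- $\mathsf{Val}_Q:D\to Q\to O$ for each sort $Q$, and $\mathsf{Ax}_k:D\to P_k\to O$;
- functions $\mu_k,\nu_k$ which, for $d:D$, $x=(A,a,\ell):P_k$ and $o:O$, give
$$\mu(d,x,o):\mathrm{Sing}(a),\qquad \nu(d,x):\sum_{\pi:\,a=\mu(d,x,\top)_1}\bigl(\pi=\ell\cdot\mu(d,x,\top)_2\bigr).$$

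The *clauses* are those of the program, together with the following ones for each rule $r$ and level $k$:

- (C1) From $\mathsf{Val}(z_l,p_l\rho)$ for all $l$, infer $\mathsf{Val}(\langle\bar r,z_1,\dots,z_m\rangle,q\rho)$.
- (C2) From $\mathsf{Val}_{P_k}(z,x)$ and $\mathsf{Acc}(d,z)$, infer $\mathsf{Ax}_k(d,x)$.
- (C3) From $\mathsf{Ax}_k(d,x)$, infer $\mathsf{Val}(\langle\mathsf u,d\rangle,[\mu(d,x,\top)])$.
- (C4) From $\mathsf{Ax}_k(d,x)$, infer $\mathsf{Val}(\langle\mathsf w,d\rangle,[\nu(d,x)_2])$.

The equations of $F$, each in the context of its variables, are:

- (E1) $(\top\Rightarrow o)\equiv o$.
- (E2) $(o_1\Rightarrow(\cdots\Rightarrow(o_m\Rightarrow o)))\equiv\top$, for each clause with premises $o_1,\dots,o_m$ and conclusion $o$.
- (E3) $\mu(d,x,\mathsf{Ax}(d,x))\equiv\bigl(\mu(d,x,\top)_1,\ \nu(d,x)_1\bigr)$.

In case (2), also adjoin constants $\mathsf{lev}_k:D$, with equations making $\mathsf{lev}_0$ the numeral zero and $\mathsf{lev}_{k+1}$ the successor of $\mathsf{lev}_k$. Names of rules can then be written uniformly in their levels, so $F$ is finitely presented.

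**Lemma 7.2.** *There is a morphism $f\colon T\to F$ under $B$ such that*
$$\mathsf{Ax}(\bar n,fx_n)\equiv\top,\qquad fu_n\equiv\mu(\bar n,fx_n,\top),\qquad f\bigl((u_n)_2,w_n\bigr)\equiv\nu(\bar n,fx_n).$$

*Proof.* By (E1) and (E2), if the premises of an instance of a clause are judgmentally $\top$, then so is its conclusion.

Suppose $f$ has been defined before stage $n$. We claim that if an expression at that stage, built with the retained rules, has code $z$ and value $v$, then $\mathsf{Val}(z,f\ulcorner v\urcorner)\equiv\top$. This follows by induction on the expression. At an operation or a constant of $B$, use Lemma 6.2 and (C1). At a leaf $u_m$ or $w_m$, use (C3) or (C4).

In particular $\mathsf{Val}(\zeta_n,fx_n)\equiv\top$. The program gives $\mathsf{Acc}(\bar n,\zeta_n)\equiv\top$, so (C2) gives $\mathsf{Ax}(\bar n,fx_n)\equiv\top$. Now (E3) yields
$$\mu(\bar n,fx_n,\top)_2\equiv\nu(\bar n,fx_n)_1.$$
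Hence $fu_n=\mu(\bar n,fx_n,\top)$ and $fw_n=\nu(\bar n,fx_n)_2$ are well typed, and they satisfy the stated equations. ∎

Apply Theorem 5.1 to $f$, obtaining $E$ and $s$.

**Lemma 7.3.** *The morphism $E\to F$ has a section $s'$ with $s'f=s$.*

*Proof.* On $B$, put $s'=s$. We lift the remaining constants so that the equations hold.

*The types $O$ and $D$.* Let $\Omega$ be the subobject classifier of the ordinary topos $\mathcal E$. Let $I$ be the power object of the constant presheaf of trees. Both are injective and $\kappa_0$-small. By Theorem 5.1(3), we can lift $O$ and $D$, with their contractibility proofs, so that
$$|\mathbf O|=GO\times\Omega,\qquad|\mathbf D|=GD\times I.$$
A lift of a term of type $O$ in a context $\mathbf\Gamma$ is then exactly a subobject of $|\mathbf\Gamma|$. Lift $\top$ and $\Rightarrow$ by truth and Heyting implication. Then (E1) holds. An equation (E2) holds exactly when the subobjects lifting the predicates are closed under its clause.

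Trees embed in $I$ as singletons. By injectivity, their constructors extend to $I$, and we use these extensions to lift $\mathsf{nil}$ and $\mathsf{pair}$. Distinct trees then define disjoint points of $|\mathbf D|$. Lift $\mathsf{lev}_k$ by $\bar k$.

*Prescribing the coherences.* Let $Z_k$ be the presheaf underlying the context $(d:D,\ x:P_k)$ in $E$. The global points $\xi_n=(\bar n,sx_n)$ with $k_n=k$ are pairwise disjoint. Their union is a subobject $S_k\subseteq Z_k$.

The type of $\mu(d,x,\top)$ is contractible. By Lemma 4.3, this term has a lift $\hat\mu$ with
$$\hat\mu(\xi_n)=su_n.$$
The type of $\nu(d,x)$, formed using $\hat\mu$, is also contractible. So $\nu(d,x)$ has a lift $\hat\nu$ with
$$\hat\nu(\xi_n)=s\bigl((u_n)_2,w_n\bigr).$$
The prescribed values lie over the correct terms of $F$ by Lemma 7.2.

*The predicates.* Take the least family of subobjects closed under the clauses, reading $\mu(d,x,\top)$ and $\nu(d,x)$ as $\hat\mu$ and $\hat\nu$. At each object of $\mathcal J\times\Delta$, this is the ordinary least model of Horn clauses over sets. Restriction maps preserve derivations, so these models do form subpresheaves. We claim that $\mathsf{Ax}_k$ is interpreted by $S_k$.

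Work at one object of $\mathcal J\times\Delta$. By induction on derivations and the guards, every $D$-argument of a derived statement is the value of a tree. Distinct trees have distinct values, so $\mathsf{Acc}$ has its intended meaning.

Next, in any derived statement $\mathsf{Val}_Q(z,v)$ or $\mathsf{Ax}_k(d,x)$, the first argument determines the second. To see this, compare two derivations with the same first argument, by induction on one of them.

- If it ends in (C1), the tree determines the rule and the $z_l$. By induction the $p_l\rho$ agree. Then the elements $\rho$ agree by Lemma 6.3(1).
- If it ends in (C2), then $d$ determines $z$ through $\mathsf{Acc}$, and $z$ determines $x$ by induction.
- If it ends in (C3) or (C4), the tree and the sort determine the clause and $d$. Then $d$ determines $x$ by induction.

The induction of Lemma 7.2, with $s$ in place of $f$, derives $\mathsf{Val}(\zeta_n,sx_n)$ and $\mathsf{Ax}(\bar n,sx_n)$ for all $n$. At the leaves it uses the prescribed values of $\hat\mu$ and $\hat\nu$.

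Conversely, suppose $\mathsf{Ax}_k(d,x)$ is derived. Then $d=\bar n$ and $\mathsf{Val}_{P_k}(\zeta_n,x)$ holds for some $n$. The root of $\zeta_n$ forces $k=k_n$, and uniqueness forces $x=sx_n$. This proves the claim.

*The constant $\mu$.* The terms $\top$ and $\mathsf{Ax}_k(d,x)$ give two sections of
$$Z_k\times GO\times\Omega\longrightarrow Z_k.$$
Their $\Omega$-components agree exactly on $S_k$, and their $GO$-components agree on $S_k$ by Lemma 7.2. So the union of their images is the pushout $Z_k\sqcup_{S_k}Z_k$.

Prescribe $\hat\mu$ on the first section and $(\hat\mu_1,\hat\nu_1)$ on the second. The latter lies over $\mu(d,x,\mathsf{Ax}(d,x))$, by (E3) in $F$. Both prescriptions take the value $su_n$ at $\xi_n$, so they agree on $S_k$. By Lemma 4.3, they extend to a lift of $\mu(d,x,o)$.

This lift restricts to $\hat\mu$ at $\top$ and satisfies (E3). Thus all equations hold, and we obtain a section $s'$. By construction $s'f$ and $s$ agree on $B$ and on all $u_n,w_n$, so they are equal. ∎

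*Proof of Theorem 7.1.* By Theorem 5.1 and Lemma 7.3, the morphism $f$ is a Morita equivalence. This proves (2).

In case (1) there are finitely many new constants. Let $C$ be the iterated sum of their types. The type $\sum_{O:U_0}\mathrm{isContr}(O)$ is contractible by univalence, and every other constant takes values in a contractible type. So $C$ is contractible.

Each equation lies in $O$ or in a singleton type. Abstract each over its variables and form the tuple of the results. By $\beta$ and $\eta$, this replaces them with one equation in a contractible type. ∎

## 8. Application to internal languages

It remains to reduce arbitrary presentations to coherences. A single finite list of schemas does this for all of them.

**Lemma 8.1.** *Every recursively presented model $M$ receives a Morita equivalence from a model obtained from $\mathbb H$ by adjoining a computable sequence of constants.*

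*Proof.* Start from $\mathbb H\to M$. Enumerate, by dovetailing, the pairs consisting of a closed type $A$ at a finite stage and a closed term $b$ of its image in $M$. For each pair, adjoin a constant of type $A$ and send it to $b$. ∎

**Proposition 8.2.** *There is a model $B$, given by finitely many schemas of constants, with the following property. For every extension $T=\mathbb H[c_n:A_n]_{n\in\mathbb N}$ by a computable sequence of constants, there is a Morita equivalence from $T$ to an extension of $B$ by a computable sequence of coherences.*

*Proof.* Take the rules for the operations and constants of $\mathbb H$. Add one exceptional rule $\mathsf{new}_i$, exempt from the shape condition of Definition 6.1:
$$R=\sum_{A:U_i}A,\qquad p_1(A,a)=[A],\qquad q(A,a)=[a].$$
Using extra level variables $\alpha$ and $\vec\alpha=(\alpha_0,\dots,\alpha_m)$ as addresses, let $B$ have the constants
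$$y^Q_\alpha:Q,\qquad b_{r,\vec\alpha}:\mathrm{Prop}_0,$$
$$e_{r,\vec\alpha}:b_{r,\vec\alpha}\to\sum_{\rho:R}\bigl(q\rho=y^Q_{\alpha_0}\bigr)\times\prod_{l=1}^m\bigl(p_l\rho=y^{Q_l}_{\alpha_l}\bigr),$$
for each sort $Q$ of Section 6 and each rule $r$. These form finitely many schemas. Call the $y^Q_\alpha$ *registers*.

We first choose a computable schedule of steps $(r,\vec\alpha)$. Each step reads registers already written and assigns a quotation from $T$ to the first unused register of the appropriate sort. For each $n$ in turn, evaluate the expression for $A_n$ from the leaves upward, using the existing registers for earlier constants. Then apply $\mathsf{new}$ once, with output $[c_n]$. Interleave evaluations of expressions of $\mathbb H$ so that each sort is written infinitely often. Every register is then written exactly once, and it is decidable whether a given $(r,\vec\alpha)$ occurs in the schedule.

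We now adjoin the constants of $B$ in the order of the schedule, together with coherences. We maintain a Morita equivalence $\phi$ from the current finite stage of $T$ to the model built so far. For each written register $y$ with assigned quotation $v$, we also maintain a path $\phi v=y$.

At a step $(r,\vec\alpha)$, adjoin $b=b_{r,\vec\alpha}$ and a proof of $b=1$. The latter is a proposition, so we replace it by a coherence using Lemma 2.5. The type of these two data is contractible.

Next adjoin the output register and $e_{r,\vec\alpha}$. Given $b=1$, the type of this pair is equivalent to
$$K=\sum_{\rho:R}\prod_l(p_l\rho=y_{\alpha_l}).$$
Let $g:K$ be the resulting generic element.

If $r$ is an ordinary rule, Lemma 6.2 and the maintained paths give a closed element $g_0:K$ defined before this adjunction. By Lemma 6.3(2), $K$ is an iterated sum of identity types. Hence $g_0=g$ is equivalent to an iterated sum of coherence types, and we adjoin its components. In total we have adjoined an element of $\mathrm{Sing}(g_0)$, so $\phi$ remains a Morita equivalence. The path $g_0=g$ provides the required path for the output register.

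If $r=\mathsf{new}$, then
$$K\simeq\sum_{(A,\pi):K'}A,\qquad\text{where}\quad K'=\sum_{A:U_i}\bigl([A]=y_{\alpha_1}\bigr).$$
Lemma 6.3(2) applies to $K'$, and the maintained path gives a point of $K'$ with first component $\phi A_n$. Identify the $K'$-component of $g$ with this point by coherences, as before. In total we have adjoined an element of a type equivalent to $\phi A_n$. Send $c_n$ to the corresponding element. This extends $\phi$ to a Morita equivalence by Lemma 2.4, and it gives a path from $\phi[c_n]$ to the output register.

Interleave these steps with the unscheduled pairs $(r,\vec\alpha)$, treating each after its registers exist. For such a pair, adjoin $b_{r,\vec\alpha}$, a coherence expressing $b_{r,\vec\alpha}=0$, and $e_{r,\vec\alpha}$. The type of these data is contractible.

All these constructions are effective. Their union gives a Morita equivalence from $T$ to a model generated by all the constants of $B$ and a computable sequence of coherences. The types of the constants of $B$ do not mention the coherences, so we may adjoin those constants first. ∎

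We can now prove the main theorem.

**Theorem 8.3.** *A model of HoTT is Morita equivalent to a finitely presented model if and only if it is Morita equivalent to a recursively presented one. In particular, the elementary $(\infty,1)$-topos of any recursively presented model is equivalent, together with its universes, to that of a finitely presented model.*

*Proof.* The instances of finitely many schemas can be enumerated computably, which gives one direction. For the other, let $M$ be recursively presented. Lemma 8.1, Proposition 8.2 and Theorem 7.1(2) give Morita equivalences
$$M\longleftarrow T\longrightarrow T'\longrightarrow F,$$
with $F$ finitely presented. ∎

**Corollary 8.4.** *Let $\Phi$ be a bounded, recursively enumerable set of closed propositions of a cellular model $B$. The extension of $B$ by $\Phi$ is Morita equivalent under $B$ to an extension by one constant and one equation. In general, no extension by finitely many constants alone will do.*

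*Proof.* The first claim follows from Lemma 2.5 and Theorem 7.1(1).

For the second, take $B=\mathbb H[X:U_0]$. Let $\varphi_n$ be the double negation of "$X$ has $n$ pairwise distinct elements". Suppose that $B[\varphi_1,\varphi_2,\dots]$ were Morita equivalent under $B$ to $B[c:C]$. Morita equivalences preserve and reflect inhabitation. So $C$ would follow from some $\varphi_1,\dots,\varphi_n$ and would imply $\varphi_{n+1}$. This fails in the simplicial model [KL21] when $X$ has exactly $n$ elements. ∎

**Corollary 8.5.** *Let $B$ extend $\mathbb H$ by constants for a natural numbers type with propositional computation rules. Given $C,t,t'$, with proofs that $C$ and the type of $t,t'$ are contractible, it is $\Pi^0_2$-complete to decide whether $B\to B[c:C][t\equiv t']$ is a Morita equivalence.*

*Proof.* Definition 2.3 is a $\Pi^0_2$ condition. Given a Turing machine, let $\varphi_n$ be the proposition that it has a least halting time on input $n$. This sequence is bounded. Moreover, $\varphi_n$ is inhabited in $B$ exactly when it is true, by $\Sigma^0_1$-completeness and soundness in the simplicial model.

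Section 7 effectively produces $C,t,t'$ axiomatizing the $\varphi_n$. If all $\varphi_n$ are inhabited in $B$, they are contractible, so the extension is a Morita equivalence by Lemma 2.4. Conversely, a Morita equivalence reflects their inhabitation. Thus the extension is a Morita equivalence exactly when the machine halts on every input. ∎
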